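\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\np}{|\mathfrak{p}|}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OOmon}{\mathcal{O}_{mon}}
\newcommand{\prs}[2]{\left(\frac{#1}{#2}\right)}

\numberwithin{equation}{section}

\begin{document}

\title[Sums of $L$-functions and Euclid's algorithm]
{Sums of $L$-functions over $\F_q(t)$ and Euclid's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chinta and Mohler evaluated the two double Dirichlet series of Friedberg,
Hoffstein and Lieman over the rational function field. We give a short,
self-contained proof of their formulas. Both are read off from one finite
character sum, which is computed by a single step of Euclid's algorithm. The
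proof uses no functional equation, Euler product or contour integral, and the
functional equation relating the two series follows as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq 2$ and a prime power $q\equiv 1\pmod n$, and put
$K=\F_q(t)$. This paper gives a simple proof of the theorem of Chinta and
Mohler \cite{cm} that evaluates two double Dirichlet series over $K$ as
rational functions of $q^{-s}$ and $q^{-w}$. One is a weighted sum of the
$L$-functions of $n$th power residue symbols, and the other is a companion
series involving Gauss sums.

Friedberg, Hoffstein and Lieman \cite{fhl} introduced these series and
continued them meromorphically by means of metaplectic Eisenstein series. For
$n=2$, rationality over general function fields is due to Fisher and Friedberg
\cite{ff}, and an elementary evaluation over $K$ to Chinta, Friedberg and
Hoffstein \cite{cfh}. Chinta and Mohler extended the method of \cite{cfh} to
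all $n$. They obtain the first series from an Euler product by two convolution
integrals. They reach the second through a functional equation, which rests on
the functional equation of the $L$-functions, on two families of correction
factors, and on a local functional equation for the $\p$-parts. More recently,
Sawin \cite{sawin} placed both series in a general family constructed from
perverse sheaves. Functional equations for that family were proved by Hase-Liu
\cite{hl} and by Sawin and Whitehead \cite{sw}.

Our approach is to deduce everything from the unweighted sum
\begin{equation}\label{eq:S}
S(j,k)=\sum_{\substack{d,m\in\OOmon\\ \deg d=j,\ \deg m=k}}\chi_m(d).
\end{equation}
Here $\OOmon$ is the set of monic elements of $\OO=\F_q[t]$, and $\chi_m(d)$
is the $n$th power residue symbol $\prs{d}{m}$, viewed as a complex number.
Reducing $d$ modulo $m$ and applying reciprocity gives a recursion for
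$S(j,k)$ that can be solved at sight.

To state the results we recall the definitions from \cite{fhl,cm}. Write
$|d|=q^{\deg d}$ and $\zeta_\OO(s)=(1-q^{1-s})^{-1}$. For $d,m\in\OOmon$, let
$m_0$ be the $n$th powerfree part of $m$, let $m_\flat$ be the product of the
monic primes dividing $m_0$, and let $\hat d$ be the largest monic divisor of
$d$ prime to $m_0$. The weights $a(d,m)$ and $b(d,m)$ are the products, over
monic primes $\p$ with $\p^j\|d$ and $\p^k\|m$, of
\begin{equation}\label{eq:a}
a(\p^j,\p^k)=
\begin{cases}
\np^{(n-1)\min(j,k)/n}&\text{if } n\mid\min(j,k),\\
0&\text{otherwise,}
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:b}
b(\p^j,\p^k)=
\begin{cases}
1&\text{if } k=0,\\
\np^{k/2-1}(\np-1)&\text{if } j\geq k>0,\ n\mid k,\\
-\np^{k/2-1}&\text{if } j=k-1,\ n\mid k,\\
\np^{(k-1)/2}&\text{if } j=k-1,\ n\nmid k,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The two series are
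\begin{align*}
Z_1(s,w)&=\sum_{d,m\in\OOmon}\frac{\chi_{m_0}(\hat d)\,a(d,m)}{|m|^w|d|^s},\\
Z_2(s,w)&=\zeta_\OO\left(nw-\tfrac n2+1\right)\sum_{d,m\in\OOmon}
\frac{g(1,\epsilon,\chi_{m_0})}{\sqrt{|m_\flat|}}\,
\frac{\bar\chi_{m_0}(\hat d)\,b(d,m)}{|m|^w|d|^s}.
\end{align*}
The Gauss sums $g(1,\epsilon,\chi_{m_0})$ and $\tau(\epsilon^i)$ are defined
in Section \ref{sec:gauss}. Both series converge absolutely when $s$ and $w$
have large real part, and all our rearrangements take place there. Restricting
the sums to $\deg m\equiv i\pmod n$ defines $Z_1(s,w;\delta_i)$ and
$Z_2(s,w;\delta_i)$.

We prove the two main theorems of \cite{cm}, numbered as they are there.

\begin{theorem}[Chinta--Mohler]\label{thm:fe}
As rational functions of $q^{-s}$ and $q^{-w}$,
\[
Z_1(s,w;\delta_i)=
\begin{cases}
q^{2s-1}\dfrac{1-q^{-s}}{1-q^{s-1}}\,Z_2(1-s,w+s-\frac12;\delta_0)
&\text{if } i=0,\\[2ex]
q^{s-1}\,\overline{\tau(\epsilon^i)}\,Z_2(1-s,w+s-\frac12;\delta_i)
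&\text{if } 0<i<n.
\end{cases}
\]
\end{theorem}

In Section \ref{sec:fe} we deduce this from the explicit evaluation, which is
as follows.

\begin{theorem}[Chinta--Mohler]\label{thm:main}
With $x=q^{-s}$ and $y=q^{-w}$,
\begin{equation}\label{eq:Z1}
Z_1(s,w)=\frac{1-q^2xy}{(1-qx)(1-qy)(1-q^{n+1}x^ny^n)}
\end{equation}
and
\begin{equation}\label{eq:Z2}
Z_2(s,w)=\frac{1-q^{3n/2}x^{n-1}y^n
+(1-qx)\sum_{i=1}^{n-1}\tau(\epsilon^i)q^{3i/2-1}x^{i-1}y^i}
{(1-qx)(1-q^{n/2+1}y^n)(1-q^{3n/2}x^ny^n)}.
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:eval}. It applies to every
$q\equiv1\pmod n$, whereas \cite{cm} uses the sign-free reciprocity law for
$q\equiv1\pmod{2n}$.

We end the introduction by saying which ideas are borrowed. The use of
reciprocity to exchange the ranges $\deg d\geq\deg m$ and $\deg d\leq\deg m$
comes from \cite{cfh,cm}. The descriptions of the weights in Section
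\ref{sec:gauss} are known, and we prove them for completeness. The second is
the classical evaluation of an imprimitive Gauss sum, and Sawin \cite{sawin}
uses such descriptions in his comparison with \cite{cm}. The role of the finite
Fourier transform in relating the two series is pointed out in \cite{sawin}
and developed in \cite{hl}. The additive sum \eqref{eq:E} below is standard,
and underlies Poisson summation over $\F_q[t]$ as used, for example, in
\cite{florea}. Counting coprime pairs of polynomials by Euclid's algorithm is
also a familiar device; see \cite{bb}. What we add is that this count, weighted
by the residue symbol, evaluates both series directly.

\section{Gauss sums and residue symbols}\label{sec:gauss}

This section fixes notation and removes the weights $a$ and $b$ from the two
series.

Choose an embedding $\epsilon$ of the $n$th roots of unity of $\F_q$ in
$\C^\times$. Then $\chi(\lambda)=\epsilon(\lambda^{(q-1)/n})$ is a character
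of $\F_q^\times$ of order $n$; we put $\chi(0)=0$. For a monic prime $\p$ let
$\chi_\p(d)=\epsilon(d^{(\np-1)/n}\bmod\p)$ if $\p\nmid d$, and $\chi_\p(d)=0$
otherwise. This is a character modulo $\p$ of order $n$. For $m\in\OOmon$ let
$\chi_m$ be the product of the $\chi_\p$ over the prime factors of $m$, with
multiplicity, so that $\chi_1$ is identically $1$.

If $\alpha$ is a root of $\p$, then $d(\alpha)^{(\np-1)/(q-1)}$ is the norm of
$d(\alpha)$ from $\F_q(\alpha)$ to $\F_q$. Hence
$\chi_m(d)=\chi\bigl(\prod_\alpha d(\alpha)\bigr)$, where $\alpha$ runs over
the roots of $m$ with multiplicity. Taking $d$ constant, or splitting $d$ into
linear factors, gives
\begin{equation}\label{eq:rec}
\chi_m(\lambda)=\chi(\lambda)^{\deg m},\qquad
\chi_m(d)=\chi(-1)^{\deg d\,\deg m}\chi_d(m)
\end{equation}
for $\lambda\in\F_q^\times$ and $d,m\in\OOmon$. The second identity is the
reciprocity law \cite[Theorem 3.5]{rosen}.

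Let $e_\star$ be a nontrivial additive character of $\F_q$. For $f\in K$, let
$e(f)$ be the value of $e_\star$ at the coefficient of $t^{-1}$ in the
expansion of $f$ in $\F_q((t^{-1}))$. The character $r\mapsto e(dr/m)$ of
$\OO/m\OO$ is trivial exactly when $m\mid d$. The Gauss sums of the
introduction are
\[
g(1,\epsilon,\chi_{m_0})=\sum_{r\bmod m_\flat}\chi_{m_0}(r)e(r/m_\flat),
\qquad
\tau(\epsilon^i)=\sum_{\lambda\in\F_q^\times}\chi(\lambda)^ie_\star(\lambda).
\]
We also need the complete sum
\[
G(d,m)=\sum_{r\bmod m}\chi_m(r)e(dr/m).
\]

\begin{proposition}\label{prop:a}
We have
\[
Z_1(s,w)=\frac{1}{1-(qxy)^n}\sum_{j,k\geq0}S(j,k)x^jy^k.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:a}, $a(d,m)$ vanishes unless $(d,m)=(c^nd',c^nm')$ with
$c\in\OOmon$ and $d',m'$ coprime, and then it equals $|c|^{n-1}$. In that case
$m_0=m'_0$ and $\hat d=\hat c^{\,n}d'$, so
$\chi_{m_0}(\hat d)=\chi_{m'}(d')$. The coprimality condition may be dropped,
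since $\chi_{m'}(d')=0$ when it fails. The sum over $c$ is
$\sum_c|c|^{n-1}(xy)^{n\deg c}=(1-(qxy)^n)^{-1}$.
\end{proof}

\begin{proposition}\label{prop:b}
For all $d,m\in\OOmon$,
\[
\frac{g(1,\epsilon,\chi_{m_0})}{\sqrt{|m_\flat|}}\,
\bar\chi_{m_0}(\hat d)\,b(d,m)=\frac{G(d,m)}{\sqrt{|m|}}.
\]
\end{proposition}

\begin{proof}
Write $m=\ell um_\flat$, where $u$ is the product of the primes dividing $m$
but not $m_0$. Since $\chi_m$ has period $um_\flat$, summing over each class
modulo $um_\flat$ shows that $G(d,m)=0$ unless $\ell\mid d$. By \eqref{eq:b}
the same is true of $b(d,m)$. So let $d=\ell h$. Writing the residues modulo
$um_\flat$ as $ur_1+m_\flat r_2$, we get
\[
G(d,m)=|\ell|\,\chi_{m_0}(u)
\sum_{r_1\bmod m_\flat}\chi_{m_0}(r_1)e(hr_1/m_\flat)
\sum_{r_2\in(\OO/u\OO)^\times}e(hr_2/u).
\]
If a prime $\p$ divides both $h$ and $m_\flat$, then the first sum vanishes,
because the exponential has period $m_\flat/\p$ and the $\p$-component of
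$\chi_{m_0}$ is nontrivial. In this case $b(d,m)=0$ too.

Otherwise the first sum is $\bar\chi_{m_0}(h)g(1,\epsilon,\chi_{m_0})$.
Moreover $\chi_{m_0}(u)\bar\chi_{m_0}(h)=\bar\chi_{m_0}(\hat d)$, since
$u\hat d=h\hat m$ and $\hat m$ is an $n$th power. By the Chinese remainder
theorem the second sum, call it $R$, is the product over $\p\mid u$ of $\np-1$
or $-1$, according as $\p\mid h$ or not. Comparing with \eqref{eq:b} at each
prime gives $b(d,m)=|\ell|R\sqrt{|m_\flat|/|m|}$, as required.
\end{proof}

\section{Euclid's algorithm}\label{sec:euclid}

We now compute the sum \eqref{eq:S}. Put
\[
\sigma_k=q^{-k}\sum_{\substack{m\in\OOmon\\ \deg m=k}}\ \sum_{r\bmod m}\chi_m(r),
\qquad M(z)=\sum_{k\geq0}\sigma_kz^k.
\]

\begin{proposition}\label{prop:S}
We have $\sigma_k=0$ unless $n\mid k$. Moreover,
\[
S(j,k)=q^{\max(j,k)}\sigma_{\min(j,k)}
\qquad\text{and}\qquad
M(z)=\frac{1-z^n}{1-qz^n}.
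\]
\end{proposition}

\begin{proof}
Clearly $\sigma_0=1$. If $\deg m=k>0$, each nonzero residue modulo $m$ is
uniquely $\lambda d$ with $\lambda\in\F_q^\times$ and $d$ monic of degree less
than $k$. So by \eqref{eq:rec},
\begin{equation}\label{eq:step}
q^k\sigma_k=\sum_{\lambda\in\F_q^\times}\chi(\lambda)^k\sum_{j<k}S(j,k).
\end{equation}
The sum over $\lambda$ is $q-1$ if $n\mid k$ and $0$ otherwise, which proves
the first claim.

For $j\geq k$, the monic polynomials of degree $j$ cover each residue class
modulo $m$ exactly $q^{j-k}$ times, so $S(j,k)=q^j\sigma_k$. For $j<k$,
reciprocity then gives $S(j,k)=\chi(-1)^{jk}q^k\sigma_j$. The sign can be
omitted, because $\sigma_j=0$ unless $n\mid j$.

Now \eqref{eq:step} says that $\sigma_k=(q-1)(\sigma_0+\dots+\sigma_{k-1})$
whenever $k$ is a positive multiple of $n$. By induction
$\sigma_{n\nu}=(q-1)q^{\nu-1}$ for $\nu\geq1$, and the formula for $M$
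follows.
\end{proof}

\section{Evaluation of $Z_1$ and $Z_2$}\label{sec:eval}

This section proves Theorem \ref{thm:main}. Group the pairs $(j,k)$ by their
minimum. Proposition \ref{prop:S} gives
\begin{align*}
\sum_{j,k\geq0}S(j,k)x^jy^k
&=M(qxy)\left(\frac1{1-qx}+\frac{qy}{1-qy}\right)\\
&=\frac{1-(qxy)^n}{1-q^{n+1}x^ny^n}\cdot\frac{1-q^2xy}{(1-qx)(1-qy)}.
\end{align*}
With Proposition \ref{prop:a}, this proves \eqref{eq:Z1}.

For the second series put $z=q^{1/2}y$ and $\zeta=(1-qx)^{-1}$. The zeta factor
in the definition of $Z_2$ is $(1-z^n)^{-1}$, so Proposition \ref{prop:b}
gives
\begin{equation}\label{eq:open}
(1-z^n)Z_2(s,w)=\sum_{m\in\OOmon}(z/q)^{\deg m}\sum_{r\bmod m}\chi_m(r)E(r/m),
\end{equation}
where $E(f)=\sum_{d\in\OOmon}e(df)x^{\deg d}$. We have $E(0)=\zeta$. Suppose
instead that $f$ has leading term $\lambda t^{-i}$ with $i\geq1$. Then
$e(df)=1$ when $\deg d<i-1$, and $e(df)=e_\star(\lambda)$ when $\deg d=i-1$.
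The terms of any larger degree cancel, since adding $\beta t^{i-1}$ to $d$,
with $\beta\in\F_q$, multiplies $e(df)$ by $e_\star(\beta\lambda)$. Thus
\begin{equation}\label{eq:E}
E(f)=\zeta+(qx)^{i-1}\bigl(e_\star(\lambda)-\zeta\bigr).
\end{equation}

Insert this in \eqref{eq:open}. The term $\zeta$, which is present for every
$r$ including $r=0$, contributes $\zeta M(z)$. For the other term, write each
nonzero residue $r$ as $\lambda$ times a monic polynomial of degree $j$, where
$\deg m=j+i$ and $i\geq1$. Then $r/m$ has leading term $\lambda t^{-i}$. By
\eqref{eq:rec} the sum over $\lambda$ is $\gamma_{j+i}$, where
\[
\gamma_k=\sum_{\lambda\in\F_q^\times}\chi(\lambda)^k
\bigl(e_\star(\lambda)-\zeta\bigr)=
\begin{cases}
\tau(\epsilon^k)&\text{if } n\nmid k,\\
-1-(q-1)\zeta=-q(1-x)\zeta&\text{if } n\mid k.
\end{cases}
\]
By Proposition \ref{prop:S}, $S(j,j+i)=q^{j+i}\sigma_j$. This vanishes unless
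$n\mid j$, in which case $\gamma_{j+i}=\gamma_i$. Therefore
\begin{align*}
(1-z^n)Z_2(s,w)
&=\zeta M(z)+\sum_{j\geq0}\sum_{i\geq1}(z/q)^{j+i}S(j,j+i)\,\gamma_{j+i}(qx)^{i-1}\\
&=M(z)\Bigl(\zeta+\sum_{i\geq1}\gamma_i(qx)^{i-1}z^i\Bigr).
\end{align*}
Using the value of $M$ and the fact that $\gamma_i$ has period $n$, we find
\begin{equation}\label{eq:Z2z}
\begin{split}
Z_2(s,w)
&=\frac1{1-qz^n}\left(\zeta+
\frac{\sum_{i=1}^{n}\gamma_i(qx)^{i-1}z^i}{1-(qxz)^n}\right)\\
&=\frac{1-q^nx^{n-1}z^n+(1-qx)\sum_{i=1}^{n-1}\tau(\epsilon^i)(qx)^{i-1}z^i}
{(1-qx)(1-qz^n)(1-(qxz)^n)}.
\end{split}
\end{equation}
As $z=q^{1/2}y$, this is \eqref{eq:Z2}. \qed

\section{Functional equation: $Z_1\to Z_2$}\label{sec:fe}

It remains to deduce Theorem \ref{thm:fe}. In either series, the
$\delta_i$-part consists of the terms whose exponent of $y$ is congruent to
$i$ modulo $n$. The substitution $(s,w)\mapsto(1-s,w+s-\frac12)$ sends $x$ to
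$1/(qx)$ and $z$ to $qxy$. Put $D=(1-q^ny^n)(1-q^{n+1}x^ny^n)$ and let
$0<i<n$. From \eqref{eq:Z1} and \eqref{eq:Z2z} we read off
\begin{align*}
Z_1(s,w;\delta_0)&=\frac{1-q^{n+1}xy^n}{(1-qx)D},&
Z_2(1-s,w+s-\tfrac12;\delta_0)&=\frac{1-q^{n+1}xy^n}{(1-x^{-1})D},\\
Z_1(s,w;\delta_i)&=\frac{(qy)^i}{D},&
Z_2(1-s,w+s-\tfrac12;\delta_i)&=\frac{\tau(\epsilon^i)\,x\,(qy)^i}{D}.
\end{align*}
The Gauss sum of a nontrivial character of $\F_q^\times$ has absolute value
$\sqrt q$. Hence the quotients in the two rows are
\[
\frac{1-x^{-1}}{1-qx}=q^{2s-1}\frac{1-q^{-s}}{1-q^{s-1}}
\qquad\text{and}\qquad
\frac{1}{\tau(\epsilon^i)\,x}=q^{s-1}\,\overline{\tau(\epsilon^i)},
\]
as the theorem asserts. \qed

\end{document}
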